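\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\FP}{\operatorname{\mathit{FP}}}

\begin{document}

\title[Joiner's lemma for arbitrary words and spaces]{Joiner's lemma in free paratopological groups for arbitrary words and arbitrary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Free paratopological group, Joiner's lemma, neighbourhood base, scheme, Graev topology, fine quasi-uniformity}

\subjclass[2020]{Primary 22A30; secondary 54E15, 54H11}

\begin{abstract}
Let $\FP(X)$ be the free paratopological group on a space~$X$, and let $\FP_n(X)$ be its subspace of words of length at most~$n$. The version of Joiner's lemma due to Elfard and Nickolas gives a neighbourhood base in $\FP_n(X)$ at the words of length exactly~$n$, provided that $X$ is~$T_1$. Both restrictions are removed here. For an arbitrary space~$X$ we obtain a base at every word, in each $\FP_n(X)$ containing the word and in $\FP(X)$ itself. We then determine exactly the words at which the lemma holds in its original form, and exactly the spaces for which a natural extension of that form describes the neighbourhoods of the identity in every $\FP_n(X)$. It also follows that the free and Graev topologies always agree on $\FP_3(X)$, and that for Hausdorff~$X$ they agree on $\FP_4(X)$ only if $X$ is discrete.
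\end{abstract}

\maketitle

\section{Introduction}

In the free topological group on a Tychonoff space, the words of length at most~$n$ that lie near a given word of length exactly~$n$ are obtained by moving each of its letters a little. This fact was found by Arhangel'skii~\cite{Arh} and by Joiner~\cite{Joiner}, and it is known as Joiner's lemma.

Free paratopological groups were introduced by Romaguera, Sanchis and Tkachenko~\cite{RST} and studied further by Pyrch and Ravsky~\cite{PR}. Elfard and Nickolas \cite[Theorem~4.6]{EN1} proved Joiner's lemma for them. Their theorem concerns a $T_1$ space~$X$ and a reduced word $w=x_1^{\epsilon_1}\ldots x_m^{\epsilon_m}$. It says that the products $U_1^{\epsilon_1}\ldots U_m^{\epsilon_m}$, with $U_i$ a neighbourhood of~$x_i$ for $\epsilon_i=1$ and $U_i=\{x_i\}$ for $\epsilon_i=-1$, form a base at~$w$ in $\FP_m(X)$.

Later work has dealt with the identity~$e$. Elfard and Nickolas~\cite{EN2} found a base at~$e$ in $\FP_2(X)$. Elfard~\cite{E1} found one in $\FP(X)$, following Pestov~\cite{Pestov}, and he treated Alexandroff spaces in~\cite{E2}. For the abelian case see Lin~\cite{Lin2}. A base at~$e$ in the whole group can of course be translated to~$w$. The translate, however, does not show what the \emph{reduced} words near~$w$ look like, and that is the purpose of Joiner's lemma.

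Our main result, Theorem~\ref{main}, gives this information with no assumption on the space or on the lengths of the words. For a $T_1$ space it reads as follows. Let $W$ range over the neighbourhoods of~$e$, and let the $U_i$ be as above. Then the sets of words which can be written \emph{without cancellation} as
\[
h_0\,y_1^{\epsilon_1}\,h_1\,y_2^{\epsilon_2}\ldots y_m^{\epsilon_m}\,h_m
\qquad (y_i\in U_i,\ h_j\in W)
\]
form a base at~$w$ in $\FP(X)$. Hence for every $n\geq m$ a base at~$w$ in $\FP_n(X)$ consists of the sets
\[
\bigcup_{n_0+\cdots+n_m=n-m} W^{(n_0)}U_1^{\epsilon_1}W^{(n_1)}\ldots U_m^{\epsilon_m}W^{(n_m)},
\]
where $W^{(j)}=W\cap\FP_j(X)$. The case $n=m$ is the theorem of Elfard and Nickolas. In a general space there are two changes: a negative letter $x^{-1}$ may move within $(\cl_X(x))^{-1}$, and certain pairs of letters of~$w$ may disappear.

We then ask how far the description can be simplified. Corollary~\ref{classical} identifies the words at which the original form of the lemma holds. Theorem~\ref{three} shows that for $T_1$ spaces and $n\leq m+3$ the fine quasi-uniformity of~$X$ is all that is needed, and that the number~$3$ is best possible for the comparison with the Graev topology. Theorem~\ref{boxes} concerns the natural extension of the lemma in which one takes a product of neighbourhoods around each unreduced spelling of~$w$, and characterises the spaces for which it holds. They include all countable $T_1$ spaces, and a metrizable space is among them exactly when it is $\sigma$-discrete. For the remaining spaces, the sets $W^{(j)}$ with $j\geq4$ are described here only by the infimum formula of Section~\ref{gauges}, which involves products of unbounded length.

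The proofs use the schemes of Graev~\cite{Graev} and of~\cite{RST}, but we apply them to the free topology rather than to invariant quasi-pseudometrics. The idea of letting the size of a small element depend on the word by which it is conjugated comes from the descriptions of the free group topology by Tkachenko~\cite{Tk} and Pestov~\cite{Pestov}; see also Sipacheva's survey~\cite{Sip}. The threads in Lemma~\ref{threads} are a version of the cancellation diagrams of combinatorial group theory~\cite{LS}.

\section{Definitions and preliminaries}

A \textit{paratopological group} is a group with a topology in which multiplication is jointly continuous. The \textit{free paratopological group} $\FP(X)$ on a space~$X$ is the abstract free group $F_a(X)$ with the finest paratopological group topology that induces the given topology on~$X$. Continuous maps from~$X$ to paratopological groups extend to continuous homomorphisms on $\FP(X)$; see \cite{RST,EN1}. No separation axiom is assumed unless stated. Neighbourhoods, including the members of a base at a point, need not be open.

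A \textit{word} is a finite string of \textit{positive} letters~$x$ and \textit{negative} letters~$x^{-1}$, where $x\in X$. A point~$x$ \textit{occurs} in a word if $x$ or $x^{-1}$ is one of its letters. A word~$u$ has length $\ell(u)$ and represents an element $[u]$ of $F_a(X)$. Elements of $F_a(X)$ are identified with their reduced words. A \textit{subsequence} of~$u$ is a word obtained by deleting any set of its letters.

A \textit{scheme} on~$u$ is a partition of its positions into pairs such that there are no two pairs $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$. A pair~$Q$ \textit{encloses} a pair~$P$ if $P$ lies between the two members of~$Q$. If $S$ is a set of pairs, then $u_S$ is the subsequence formed by the letters in those pairs. We have $[u]=e$ if and only if $u$ has a scheme in which every pair consists of mutually inverse letters.

For $a,b\in\FP(X)$ write $a\preceq b$ if every neighbourhood of~$a$ contains~$b$. This preorder is preserved by left and right translations. For $x,y\in X$ the relation $x\preceq y$ means that $x$ lies in the closure $\cl_X(y)$ of $\{y\}$, and it implies that
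\begin{equation}\label{order}
y^{-1}\preceq x^{-1},\qquad xy^{-1}\preceq e\preceq yx^{-1},\qquad y^{-1}x\preceq e\preceq x^{-1}y.
\end{equation}

A paratopological group is \textit{locally invariant} if it has a base at~$e$ of sets invariant under conjugation. By \cite[Theorem~3.8]{EN1}, the \textit{Graev topology} on $F_a(X)$ is the finest locally invariant paratopological group topology inducing the given topology on~$X$. The \textit{fine quasi-uniformity} $\mathcal U^*$ is the finest quasi-uniformity compatible with the topology of~$X$ (see~\cite{FL}). The next result is Theorem~3.1 of~\cite{EN2}.

\begin{theorem}\label{FP2}
For any space~$X$, the sets
\[
D_E=\{yx^{-1}:(x,y)\in E\}\cup\{x^{-1}y:(x,y)\in E\}\qquad(E\in\mathcal U^*)
\]
form a base at~$e$ in $\FP_2(X)$.
\end{theorem}

Suppose that $X$ is not an Alexandroff space, that is, that some intersection of open sets is not open. Let $\kappa=\kappa(X)$ be the least cardinality of a family of open sets whose intersection is not open. Then $\kappa$ is an infinite regular cardinal. By taking partial intersections of such a family, we find a point~$a$ and a decreasing family $(O_\xi)_{\xi<\kappa}$ of open neighbourhoods of~$a$ such that
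\begin{equation}\label{nonopen}
\bigcap_{\xi<\kappa}O_\xi\quad\text{is not a neighbourhood of }a.
\end{equation}
If $X$ is an Alexandroff space, let $\kappa(X)$ be the least infinite regular cardinal greater than~$|X|$. In both cases an intersection of fewer than $\kappa(X)$ open sets is open.

\section{Gauges and schemes}\label{gauges}

For $g\in F_a(X)$ and $x,y\in X$, put $s(g,x,y)=gyx^{-1}g^{-1}$.

\begin{definition}
A \textit{gauge} on~$X$ is a function $c:F_a(X)\times X\times X\to[0,\infty)$ such that, for all $g$ and~$x$, we have $c(g,x,x)=0$ and $c(g,x,y)\to0$ as $y\to x$. It is \textit{invariant} if it does not depend on~$g$. The \textit{cost} of a factorisation
\[
h=s(g_1,x_1,y_1)\cdots s(g_r,x_r,y_r)\qquad(r\geq0)
\]
is $\sum_i c(g_i,x_i,y_i)$. Let $N_c(h)\in[0,\infty]$ be the infimum of the costs of the factorisations of~$h$, and let $W_c=\{h:N_c(h)<1\}$.
\end{definition}

Every element of~$W_c$ has exponent sum~$0$. The first assertion below is a reformulation of Elfard's description in~\cite{E1}, and we include the short proof.

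\begin{lemma}\label{base}
The sets $W_c$ form a base at~$e$ in $\FP(X)$. If $c$ is invariant, then $W_c$ is open in the Graev topology.
\end{lemma}

\begin{proof}
We have $N_c(e)=0$, $N_c(hh')\leq N_c(h)+N_c(h')$ and $N_{tc}=tN_c$ for $t>0$. It follows that $W_{c+c'}\subseteq W_c\cap W_{c'}$ and $W_{2c}W_{2c}\subseteq W_c$. It also follows that if $h\in W_c$, then $hW_{tc}\cup W_{tc}h\subseteq W_c$ for large~$t$. Finally, $bW_{c^b}b^{-1}=W_c$, where $c^b(g,x,y)=c(bg,x,y)$. These are the conditions for the sets~$W_c$ to be an open base at~$e$ for a paratopological group topology~\cite{MR}. The inclusion of~$X$ is continuous for this topology, because $y\in W_cx$ whenever $c(e,x,y)<1$. So each $W_c$ is open in $\FP(X)$.

In the same way, the invariant gauges define a locally invariant paratopological group topology which is coarser than the free topology. Its supremum with the Graev topology is locally invariant and induces the given topology on~$X$, and so equals the Graev topology. This proves the second assertion.

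Now let $V_0$ be a neighbourhood of~$e$ in $\FP(X)$, and choose neighbourhoods~$V_j$ of~$e$ with $V_{j+1}^3\subseteq V_j$ for $j\geq0$. Put
\[
c(g,x,y)=\inf\bigl(\{1\}\cup\{2^{-j}:s(g,x,y)\in V_j\}\bigr).
\]
The map $y\mapsto s(g,x,y)$ is continuous and sends $x$ to~$e$, so $c$ is a gauge. Each element of~$W_c$ lies in a product $V_{j_1}\cdots V_{j_r}$ with $\sum_i2^{-j_i}<1$, and every such product is contained in~$V_0$ by \cite[Lemma~1.3]{Tk}. Hence $W_c\subseteq V_0$.
\end{proof}

The following purely algebraic lemma transfers information from a factorisation, however long, to the letters of the word that it represents.

\begin{lemma}\label{threads}
Let $u$ be a word, not necessarily reduced, and suppose that $[u]=s(g_1,x_1,y_1)\cdots s(g_r,x_r,y_r)$. Then $u$ has a scheme in which each pair~$P$ consists of a negative letter $x_P^{-1}$ and a positive letter~$y_P$, in either order, and there are pairwise disjoint sets $I_P\subseteq\{1,\ldots,r\}$, such that the following hold.
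\begin{enumerate}
\item For each~$P$ there are points $x_P=z_0,z_1,\ldots,z_k=y_P$, where $k\geq0$, and an enumeration $i_1,\ldots,i_k$ of~$I_P$ with $(x_{i_j},y_{i_j})=(z_{j-1},z_j)$ for all~$j$. We call $z_0,\ldots,z_k$ the \emph{chain} of~$P$.
\item If $S$ is a set of pairs and $I_S=\bigcup_{P\in S}I_P$, then
\[
[u_S]=\prod_{i\in I_S}s([g_i'],x_i,y_i),
\]
with the factors in increasing order of~$i$. Here $g_i'$ is a subsequence of~$g_i$ in which only points of the chains of members of~$S$ occur.
\item Let $i\in I_P$. If a pair~$Q$ encloses~$P$, then some point of the chain of~$Q$ occurs in~$g_i$. At most $\ell(g_i)$ pairs enclose~$P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_i$ be the word $g_iy_ix_i^{-1}g_i^{-1}$, and let $v$ be the word $b_1\ldots b_ru^{-1}$, with no cancellation carried out in either case. Since $[v]=e$, we may fix a scheme on~$v$ which pairs mutually inverse letters.

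We form a directed graph on the positions of~$v$. For each pair of this scheme, draw an edge \textit{of the first kind} from the positive letter to the negative one. For each two positions of a word~$b_i$ that are symmetric about its centre, draw an edge \textit{of the second kind} from the negative letter to the positive one. Every edge joins mutually inverse letters, except possibly the central edge of a word~$b_i$, which runs from $x_i^{-1}$ to~$y_i$.

A position in some~$b_i$ has one incoming and one outgoing edge, while a position in~$u^{-1}$ lies on just one edge. So the components of the graph, which we call \textit{threads}, are directed cycles and directed paths. Each path begins at a positive letter of~$u^{-1}$, ends at a negative letter of~$u^{-1}$, and has no other position in~$u^{-1}$. The paths therefore divide the letters of~$u$ into pairs~$P$. The path of~$P$ begins at the inverse of the negative letter~$x_P^{-1}$ and ends at the inverse of the positive letter~$y_P$. Let $I_P$ be the set of~$i$ for which the central edge of~$b_i$ lies on this path. Following the path gives~(1), and shows that every letter on it is $z^{\pm1}$ for some $z$ in the chain of~$P$.

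To see that the pairs form a scheme, replace each letter of~$v$ by a symbol for its thread, keeping the exponent. In the free group on these symbols the new word~$v$ represents the identity, because of the edges of the first kind. So does each new word~$b_i$, because of the edges of the second kind. Hence the new word~$u$ represents the identity, and has a scheme which pairs mutually inverse symbols. Each symbol present in it appears exactly twice, so this scheme is our pairing.

For (2), delete from~$v$ all letters which do not lie on the thread of a member of~$S$. The surviving edges of the first kind show that the remaining word represents~$e$. What remains of~$u^{-1}$ is $(u_S)^{-1}$. What remains of~$b_i$ has the form $g_i'y_ix_i^{-1}(g_i')^{-1}$ if $i\in I_S$, and $g_i'(g_i')^{-1}$ otherwise. This gives~(2).

For (3), suppose that $Q$ encloses~$P$. Define the \textit{height} of a position of~$v$ to be the sum of the exponents of the letters to its left that lie on the thread of~$Q$. The positions strictly between the ends of an edge are paired off among themselves by edges of the same kind, and each of those edges joins letters of opposite signs on one thread. Hence the height is constant along the thread of~$P$. Each complete word~$b_j$ contributes~$0$ to the height, for the same reason. At an end of the thread of~$P$ the height is therefore $\pm1$, since exactly one end of the thread of~$Q$ lies to its left in~$u^{-1}$. At the central letter~$y_i$ of~$b_i$, the height is the contribution of the initial segment~$g_i$. So $g_i$ has a letter on the thread of~$Q$. Distinct threads are disjoint, and (3) follows.
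\end{proof}

\begin{corollary}\label{hereditary}
Let $c$ be a gauge and let $\mathcal O$ be a finite family of open subsets of~$X$. There is a gauge~$c'$, invariant if $c$ is invariant, such that every word~$u$ with $[u]\in W_{c'}$ has a scheme with the following properties.
\begin{enumerate}
\item Each pair consists of letters $x^{-1}$ and~$y$ such that every member of~$\mathcal O$ which contains~$x$ also contains~$y$.
\item $[u_S]\in W_c$ for every set $S$ of pairs.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho(x,y)=1$ if some member of~$\mathcal O$ contains~$x$ but not~$y$, and let $\rho(x,y)=0$ otherwise. Put
\[
c'(g,x,y)=\rho(x,y)+\max\{c([g'],x,y):g'\text{ is a subsequence of }g\}.
\]
This is a gauge, since $\mathcal O$ is finite and $g$ has finitely many subsequences. Apply Lemma~\ref{threads} to a factorisation of~$[u]$ of $c'$-cost less than~$1$. Then $\rho$ vanishes at each step of each chain, which gives~(1). The factorisation of $[u_S]$ supplied by the lemma has $c$-cost less than~$1$, which gives~(2).
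\end{proof}

\section{Results}

\begin{definition}
Let $w=x_1^{\epsilon_1}\ldots x_m^{\epsilon_m}$ be a reduced word, where $m\geq0$, $x_i\in X$ and $\epsilon_i=\pm1$.

A \textit{collapse} is the deletion from a word of two adjacent letters $xy^{-1}$ or $y^{-1}x$ with $x\in\cl_X(y)$. A set $K\subseteq\{1,\ldots,m\}$ is a \textit{core} of~$w$ if some sequence of collapses, possibly empty, removes from~$w$ precisely the letters with indices outside~$K$. The word~$w$ is \textit{rigid} if it admits no collapse, so that its only core is $\{1,\ldots,m\}$.

A \textit{frame} for~$w$ is a sequence $A=(A_1,\ldots,A_m)$ in which $A_i$ is a neighbourhood of~$x_i$ in~$X$ if $\epsilon_i=1$, and $A_i=(\cl_X(x_i))^{-1}$ if $\epsilon_i=-1$.
\end{definition}

If $X$ is $T_1$, then every reduced word is rigid, and $A_i=\{x_i^{-1}\}$ whenever $\epsilon_i=-1$.

Let $W$ be a neighbourhood of~$e$ in $\FP(X)$ and let $A$ be a frame for~$w$. Denote by $J(W,A)$ the set of reduced words that can be cut into consecutive pieces as
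\[
h_0\,a_1\,h_1\ldots a_k\,h_k,
\]
where $\{i_1<\cdots<i_k\}$ is a core of~$w$, each $a_j$ is a letter in~$A_{i_j}$, and each $h_j$ is a possibly empty word in~$W$. For $n\geq m$, write $W^{(j)}=W\cap\FP_j(X)$ and
\[
J_n(W,A)=\bigcup W^{(n_0)}A_{i_1}W^{(n_1)}\ldots A_{i_k}W^{(n_k)}.
\]
The union is over all cores $\{i_1<\cdots<i_k\}$ of~$w$ and all integers $n_0,\ldots,n_k\geq0$ with sum $n-k$. Clearly
\begin{equation}\label{trace}
J(W,A)\cap\FP_n(X)\subseteq J_n(W,A)\subseteq\FP_n(X).
\end{equation}

The main theorem is as follows.

\begin{theorem}\label{main}
Let $X$ be any topological space and let $w\in\FP(X)$ have length~$m$. Let $W$ range over a base at~$e$, for example over the sets~$W_c$, and let $A$ range over the frames for~$w$. Then the sets $J(W,A)$ form a base at~$w$ in $\FP(X)$, and for every $n\geq m$ the sets $J_n(W,A)$ form a base at~$w$ in $\FP_n(X)$.
\end{theorem}

\begin{proof}
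(1) Let $O$ be an open neighbourhood of~$w$ in $\FP(X)$. We find $W$ and~$A$ such that $O$ contains $J(W,A)$ and every $J_n(W,A)$.

If $\{i_1<\cdots<i_k\}$ is a core, then $w\preceq x_{i_1}^{\epsilon_{i_1}}\ldots x_{i_k}^{\epsilon_{i_k}}$ by~(\ref{order}), so the latter element lies in~$O$. There are finitely many cores. By continuity of multiplication we can therefore choose~$W$, and neighbourhoods $V_i$ of $x_i^{\epsilon_i}$ in $\FP(X)$, such that
\[
WV_{i_1}W\ldots V_{i_k}W\subseteq O
\]
for every core. If $\epsilon_i=1$, put $A_i=V_i\cap X$. If $\epsilon_i=-1$, then $A_i=(\cl_X(x_i))^{-1}$ is contained in~$V_i$ by~(\ref{order}). These $W$ and~$A$ are as required.

\medskip
(2) Let $W$ and $A$ be given. In view of~(\ref{trace}), it remains to prove that $J(W,A)$ is a neighbourhood of~$w$. Choose a gauge~$c$ with $W_c\subseteq W$. Let $\mathcal O$ consist of the sets $X\setminus\cl_X(x_i)$ for all~$i$, together with the interiors in~$X$ of the sets~$A_i$ with $\epsilon_i=1$. Let $c'$ be given by Corollary~\ref{hereditary}. We shall prove that
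\begin{equation}\label{inclusion}
W_{c'}w\subseteq J(W,A).
\end{equation}

Let $h\in W_{c'}w$, and let $u$ be the reduced word~$h$ followed by the word $w^{-1}=x_m^{-\epsilon_m}\ldots x_1^{-\epsilon_1}$, with no cancellation carried out. Take a scheme on~$u$ as in Corollary~\ref{hereditary}. Call a pair \textit{mixed} if it has one letter in~$h$ and one in~$w^{-1}$. Let $a_1,\ldots,a_k$ be the letters of~$h$ that belong to mixed pairs, from left to right, and write $h=h_0a_1h_1\ldots a_kh_k$. Since pairs do not cross, the partners of $a_1,\ldots,a_k$ are letters $x_{i_1}^{-\epsilon_{i_1}},\ldots,x_{i_k}^{-\epsilon_{i_k}}$ with $i_1<\cdots<i_k$.

For the same reason, no letter of a mixed pair lies between the letters of a pair which is not mixed. Thus each $h_j$ equals $u_S$ for some set $S$ of pairs, and so $h_j\in W_c\subseteq W$.

Next, consider the mixed pair containing~$a_j$, and write $i=i_j$. If $\epsilon_i=1$, the pair consists of $x_i^{-1}$ and a positive letter $a_j=y$. The interior of~$A_i$ contains~$x_i$, so it contains~$y$. If $\epsilon_i=-1$, the pair consists of $x_i$ and a negative letter $a_j=y^{-1}$. The set $X\setminus\cl_X(x_i)$ does not contain~$x_i$, so it does not contain~$y$. In both cases $a_j\in A_i$.

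Finally, a pair within~$w^{-1}$ consists of letters $x_p^{-1}$ and~$x_q$ with $\epsilon_p=1$ and $\epsilon_q=-1$. The argument just used gives $x_p\in\cl_X(x_q)$. Delete the corresponding letters $x_p$ and $x_q^{-1}$ from~$w$ for all such pairs, treating each pair before those which enclose it. The two letters are adjacent at the time of their deletion, so this is a sequence of collapses. Hence $\{i_1,\ldots,i_k\}$ is a core, and $h\in J(W,A)$. This proves~(\ref{inclusion}).
\end{proof}

We can now say exactly where the original form of the lemma is valid.

\begin{corollary}\label{classical}
For any space~$X$ and any reduced word $w=x_1^{\epsilon_1}\ldots x_m^{\epsilon_m}$, the following are equivalent.
\begin{enumerate}
\item The word $w$ is rigid.
\item The sets $A_1\ldots A_m$, for $A$ a frame, form a base at~$w$ in $\FP_m(X)$.
\item The set $X^{\epsilon_1}\ldots X^{\epsilon_m}$ is a neighbourhood of~$w$ in $\FP_m(X)$.
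\end{enumerate}
\end{corollary}

\begin{proof}
If $w$ is rigid, then $J_m(W,A)=A_1\ldots A_m$. So (1) implies~(2), and (2) clearly implies~(3).

Suppose that $w$ has adjacent letters $xy^{-1}$ or $y^{-1}x$ with $x\preceq y$. Then $x\neq y$, as $w$ is reduced. Replace these two letters by $x^{-1}y$ in the first case and by $yx^{-1}$ in the second. Elsewhere in~$w$, replace each positive letter~$x$ by~$y$ and each negative letter~$y^{-1}$ by~$x^{-1}$. By~(\ref{order}), the resulting word~$w'$ lies in every neighbourhood of~$w$. It contains neither the letter~$x$ nor the letter~$y^{-1}$, and the letters involving other points are unchanged, so it is reduced. It has length~$m$, and its sequence of exponents differs from that of~$w$. Hence $w'\notin X^{\epsilon_1}\ldots X^{\epsilon_m}$, and (3) fails.
\end{proof}

It was shown in \cite[Theorem~3.2]{EN2} that the free and Graev topologies agree on $\FP_2(X)$ if $X$ is~$T_1$. Elfard~\cite{E1} showed that they differ on the whole group if $X$ is Tychonoff and contains a non-trivial convergent sequence. The next theorem strengthens both results.

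\begin{theorem}\label{three}
Let $X$ be a space and let $w\in\FP(X)$ have length~$m$.
\begin{enumerate}
\item If $w$ is rigid and $n$ is $m+2$ or $m+3$, then the sets
\[
\bigcup_{j=0}^mA_1\ldots A_j\,D_E\,A_{j+1}\ldots A_m,
\]
for $A$ a frame and $E\in\mathcal U^*$, form a base at~$w$ in $\FP_n(X)$.
\item If $w$ is rigid and $m\leq n\leq m+3$, then the free and Graev topologies give $w$ the same neighbourhoods in $\FP_n(X)$. Moreover, the two topologies agree on all of $\FP_3(X)$.
\item If $X$ is Hausdorff and not discrete, and $n\geq m+4$, then the two topologies give $w$ different neighbourhoods in $\FP_n(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $W=W_c$ we have $W^{(0)}=W^{(1)}=\{e\}$ and $W^{(2)}=W^{(3)}$, since all exponent sums are~$0$. So $J_n(W,A)$ is the displayed set with $W^{(2)}$ in place of~$D_E$. Now apply Theorems \ref{FP2} and~\ref{main}.

\medskip
(2) Given a gauge~$c$, define an invariant gauge by
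\[
d(x,y)=\max\{c(e,x,y),\,c(x^{-1},x,y)\}.
\]
If $yx^{-1}$ or $x^{-1}y$ lies in~$W_d$, then Lemma~\ref{threads} gives a chain $x=z_0,\ldots,z_k=y$ with $\sum_jd(z_{j-1},z_j)<1$. The factorisations
\begin{align*}
yx^{-1}&=s(e,z_{k-1},z_k)\cdots s(e,z_0,z_1),\\
x^{-1}y&=s(z_0^{-1},z_0,z_1)\cdots s(z_{k-1}^{-1},z_{k-1},z_k)
\end{align*}
then show that both elements lie in~$W_c$. Thus $W_d\cap\FP_3(X)\subseteq W_c$.

Suppose that $w$ is rigid and $n\leq m+3$, or that $w$ is arbitrary and $m\leq n\leq3$. Then every $n_j$ in the definition of $J_n$ is at most~$3$, and so $J_n(W_d,A)\subseteq J_n(W_c,A)$. The proof of~(\ref{inclusion}) gives an invariant gauge~$d'$ with $W_{d'}w\subseteq J(W_d,A)$. By (\ref{trace}) and Lemma~\ref{base}, the set $J_n(W_c,A)$ is therefore a neighbourhood of~$w$ in $\FP_n(X)$ for the Graev topology. Theorem~\ref{main} completes the argument.

\medskip
(3) A non-discrete Hausdorff space is not Alexandroff. Take $a$ and $(O_\xi)_{\xi<\kappa}$ as in~(\ref{nonopen}), and note that $a$ is not isolated. We choose points $b_\xi$ and open sets $G_\xi\ni b_\xi$ and $H_\xi\ni a$ by recursion on $\xi<\kappa$. The set $\bigcap_{\zeta<\xi}H_\zeta$ is open, so it contains a point $b_\xi\neq a$, and we take $G_\xi$ and~$H_\xi$ to be disjoint subsets of it. The sets $G_\xi$ are then pairwise disjoint.

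Put $c(g,x,y)=1$ if, for some~$\xi$, either
\begin{itemize}
\item $x\in G_\xi$ and $y\notin G_\xi$, or
\item $x\in O_\xi$, $y\notin O_\xi$ and a point of~$G_\xi$ occurs in~$g$.
\end{itemize}
Put $c(g,x,y)=0$ otherwise. For fixed $g$ and~$x$ only finitely many~$\xi$ are relevant, so $c$ is a gauge.

Suppose that $b_\xi ya^{-1}b_\xi^{-1}\in W_c$, and apply Lemma~\ref{threads} to this word and a factorisation of cost~$0$. The signs force the scheme to pair $b_\xi$ with~$b_\xi^{-1}$ and $y$ with~$a^{-1}$. The chain of the outer pair starts in~$G_\xi$ and so stays there. By part~(3) of the lemma, a point of~$G_\xi$ occurs in the conjugating word~$g_i$ of every step of the inner chain. That chain therefore stays in~$O_\xi$, and $y\in O_\xi$.

If the two topologies gave $w$ the same neighbourhoods in $\FP_n(X)$, there would be a conjugation-invariant neighbourhood~$V$ of~$e$ with $Vw\cap\FP_n(X)\subseteq W_cw$. Since $n\geq m+4$, we would have $V\cap\FP_4(X)\subseteq W_c$. The neighbourhood $\{y\in X:ya^{-1}\in V\}$ of~$a$ would then lie in every~$O_\xi$, contrary to~(\ref{nonopen}).
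\end{proof}

In particular, for a Hausdorff space~$X$ the group $\FP(X)$ is locally invariant only if $X$ is discrete.

We turn to larger values of $n-m$. Here one would like a description in the style of the original lemma, in which one spells~$w$ in all possible ways and then moves the positive letters. Let $v=x_1^{\epsilon_1}\ldots x_k^{\epsilon_k}$ be a word, not necessarily reduced, and put $p_i=[x_1^{\epsilon_1}\ldots x_{i-1}^{\epsilon_{i-1}}]$. A \textit{variant} of~$v$ is a word $u=y_1^{\epsilon_1}\ldots y_k^{\epsilon_k}$ with $y_i=x_i$ whenever $\epsilon_i=-1$. Induction on~$k$ gives
\begin{equation}\label{variant}
[u][v]^{-1}=s(p_1,x_1,y_1)\cdots s(p_k,x_k,y_k).
\end{equation}
For a gauge~$c$, put $c(v,u)=\sum_ic(p_i,x_i,y_i)$. Let $B_c(w)$ be the set of reduced words~$h$ such that $h$ is a variant of some word~$v$ with $[v]=w$ and $c(v,h)<1$. Membership of $B_c(e)$ is decided by a finite calculation, with at most one word~$v$ to examine for each scheme on~$h$.

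A \textit{prefix assignment}~$U$ specifies a neighbourhood $U(g,x)$ of~$x$ for all $g\in F_a(X)$ and $x\in X$. The \textit{box} of~$v$ is the set $U(v)=U_1^{\epsilon_1}\ldots U_k^{\epsilon_k}$, where $U_i=U(p_i,x_i)$ if $\epsilon_i=1$ and $U_i=\{x_i\}$ if $\epsilon_i=-1$. Put
\[
B_n(U,w)=\bigcup\{U(v):[v]=w,\ \ell(v)\leq n\}.
\]
When $n=\ell(w)$, this is a single product of the kind considered in~\cite{EN1}.

\begin{theorem}\label{boxes}
For any space~$X$, the following are equivalent.
\begin{enumerate}
\item The points $x\in X$ have neighbourhoods $V(x)$ such that, for each $y\in X$, the set $\{x:y\in V(x)\}$ has cardinality less than $\kappa(X)$.
\item The sets $B_c(e)$ form a base at~$e$ in $\FP(X)$.
\item For every~$n$, the sets $B_n(U,e)$ form a base at~$e$ in $\FP_n(X)$.
\item The sets $B_6(U,e)$ form a base at~$e$ in $\FP_6(X)$.
\end{enumerate}
If $X$ is $T_1$ and these conditions hold, then for every word~$w$ the sets $B_c(w)$ form a base at~$w$ in $\FP(X)$, and the sets $B_n(U,w)$ form a base at~$w$ in $\FP_n(X)$ for every $n\geq\ell(w)$.
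\end{theorem}

\begin{proof}
Write $\kappa=\kappa(X)$. By~(\ref{variant}) we have $B_c(w)\subseteq W_cw$. For $n\geq1$ we also have $B_n(U,w)\subseteq W_cw$ if we take $U(g,x)=\{y:c(g,x,y)<1/n\}$. So in each assertion the only question is whether the sets concerned are neighbourhoods.

\medskip
(1) $\Rightarrow$ (2): We may assume that the sets $V(x)$ are open. Put
\[
T(y)=\bigcap\{V(x):y\in V(x)\}.
\]
Then $T(y)$ is an open neighbourhood of~$y$ contained in $V(y)$, and $z\in T(y)$ implies $T(z)\subseteq T(y)$.

Let $c$ be a gauge. Truncating $c$ at~$1$ does not change $B_c(e)$. Replacing each function $c(g,x,\cdot)$ by its upper semi-continuous envelope then gives a larger gauge, and so a smaller set $B_c(e)$. We may therefore assume that these functions are upper semi-continuous and bounded by~$1$.

For $g\in F_a(X)$ and $z\in X$, let $C(g,z)$ be the set of points~$x$ such that $T(x)$ contains either $z$ or a point occurring in~$g$. Let $L(g,z)$ be the set of reduced words of length at most $\ell(g)+1$ in which only points of $C(g,z)$ occur. Both sets have cardinality less than~$\kappa$. Put $c'(g,z,z')=1$ if $z'\notin T(z)$, and otherwise put
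\[
c'(g,z,z')=\sup_{f\in L(g,z),\ x\in C(g,z)}\max\{0,\ c(f,x,z')-c(f,x,z)\}.
\]
For $\delta>0$, we have $c'(g,z,\cdot)\leq\delta$ on the intersection of $T(z)$ with the open sets $\{z':c(f,x,z')<c(f,x,z)+\delta\}$. There are fewer than~$\kappa$ of these sets and each contains~$z$. So $c'$ is a gauge.

We claim that $W_{c'}\subseteq B_c(e)$. Let $h\in W_{c'}$, and apply Lemma~\ref{threads} to the reduced word~$h$ and a factorisation $\prod_is(g_i,x_i,y_i)$ of $c'$-cost less than~$1$. By the transitivity of~$T$, the chain of each pair~$P$ lies in $T(x_P)$. Form a word~$v$ from~$h$ by replacing each positive letter~$y_P$ by~$x_P$. Then $[v]=e$, and $h$ is a variant of~$v$.

Fix a pair~$P$, and let $f_P$ be the element represented by the part of~$v$ preceding the positive letter of~$P$. The pairs lying wholly in this part cancel. What is left is one letter $x_Q^{\pm1}$ for each pair~$Q$ enclosing~$P$, followed possibly by~$x_P^{-1}$. By Lemma~\ref{threads}(3), for every $i\in I_P$ we therefore have $f_P\in L(g_i,x_i)$, and also $x_P\in C(g_i,x_i)$. Summing along the chain of~$P$ gives
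\begin{align*}
c(f_P,x_P,y_P)&=\sum_{i\in I_P}\bigl(c(f_P,x_P,y_i)-c(f_P,x_P,x_i)\bigr)\\
&\leq\sum_{i\in I_P}c'(g_i,x_i,y_i).
\end{align*}
The sets $I_P$ are disjoint, so $c(v,h)=\sum_Pc(f_P,x_P,y_P)<1$. This proves the claim.

\medskip
(2) $\Rightarrow$ (3): Given~$U$, let $c(g,x,y)$ be $0$ if $y\in U(g,x)$ and $1$ otherwise. Then for every~$w$ we have
\begin{equation}\label{cut}
B_c(w)\cap\FP_n(X)\subseteq B_n(U,w).
\end{equation}
Taking $w=e$ gives~(3). The implication (3)~$\Rightarrow$~(4) is trivial.

\medskip
(4) $\Rightarrow$ (1): There is nothing to prove if $|X|<\kappa$. Otherwise $X$ is infinite and not Alexandroff, and we take $a$ and $(O_\xi)_{\xi<\kappa}$ as in~(\ref{nonopen}). Identify the set~$X$ with the cardinal $\lambda=|X|$.

For each ordinal $\alpha\leq\lambda$ of cofinality~$\kappa$, fix an increasing cofinal sequence $(\gamma_\xi)_{\xi<\kappa}$ in~$\alpha$. Define $k_\alpha:X\to\kappa$ by $k_\alpha(x)=\min\{\xi:x<\gamma_\xi\}$ for $x<\alpha$, and $k_\alpha(x)=0$ for $x\geq\alpha$. On any subset of~$X$ of cardinality at least~$\kappa$, some $k_\alpha$ is unbounded: take $\alpha$ to be the supremum of the first $\kappa$ elements of the subset.

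Choose distinct points $t_\alpha\in X$, one for each such~$\alpha$. Define a prefix assignment by
\[
U(xt_\alpha,a)=O_{k_\alpha(x)}\qquad(x\in X),
\]
with all other values equal to~$X$. By~(4), there is a neighbourhood~$W$ of~$e$ with $WW\cap\FP_6(X)\subseteq B_6(U,e)$. Put $V(x)=\{y\in X:yx^{-1}\in W\}$.

Fix $y$ and~$\alpha$, and write $t=t_\alpha$. The set
\[
O=\{z\in X:ytza^{-1}t^{-1}y^{-1}\in W\}
\]
is a neighbourhood of~$a$. If $y\in V(x)$ and $z\in O\setminus\{a\}$, then
\[
h=ytza^{-1}t^{-1}x^{-1}=(ytza^{-1}t^{-1}y^{-1})(yx^{-1})
\]
is a reduced word of length~$6$ in~$WW$. Thus $h\in U(v)$ for some~$v$ with $[v]=e$ and $\ell(v)\leq6$. This forces $\ell(v)=6$ and makes $h$ a variant of~$v$, so $v=xtaa^{-1}t^{-1}x^{-1}$. Hence $z\in U(xt,a)=O_{k_\alpha(x)}$.

We have shown that $O\subseteq O_{k_\alpha(x)}$ whenever $y\in V(x)$. By~(\ref{nonopen}), the function $k_\alpha$ is bounded on $\{x:y\in V(x)\}$. As $\alpha$ was arbitrary, this set has cardinality less than~$\kappa$.

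\medskip
Finally, assume that $X$ is $T_1$ and that (2) holds. Let $w=x_1^{\epsilon_1}\ldots x_m^{\epsilon_m}$ be reduced, write $w_j=x_1^{\epsilon_1}\ldots x_j^{\epsilon_j}$ for $0\leq j\leq m$, and let $c$ be a gauge. Put
\[
c''(g,x,y)=(2m+1)\max_{0\leq j\leq m}c(w_jg,x,y),
\]
and let $W=B_{c''}(e)$, which is a neighbourhood of~$e$. Let $A$ be the frame with $A_i=\{y:c(w_{i-1},x_i,y)<1/(2m+1)\}$ for $\epsilon_i=1$.

Suppose that $h=h_0a_1h_1\ldots a_mh_m\in J(W,A)$. Each $h_j$ is a variant of a word~$v_j$ with $[v_j]=e$ and $c''(v_j,h_j)<1$. So $h$ is a variant of $v=v_0x_1^{\epsilon_1}v_1\ldots x_m^{\epsilon_m}v_m$, and $[v]=w$. Each of the $2m+1$ pieces contributes less than $1/(2m+1)$ to $c(v,h)$. Hence $J(W,A)\subseteq B_c(w)$. By Theorem~\ref{main}, the set $B_c(w)$ is a neighbourhood of~$w$, and (\ref{cut}) gives the assertion about $B_n(U,w)$.
\end{proof}

\begin{corollary}
The conditions of Theorem~\ref{boxes} hold for all Alexandroff spaces and all countable $T_1$ spaces. A metrizable space satisfies them if and only if it is a countable union of closed discrete subspaces. In particular, they fail for $[0,1]$.
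\end{corollary}

\begin{proof}
For an Alexandroff space we have $|X|<\kappa(X)$. For a countable $T_1$ space with distinct points $x_1,x_2,\ldots$, take $V(x_j)=X\setminus\{x_i:i<j\}$.

Let $X$ be a non-discrete metric space, so that $\kappa(X)=\aleph_0$. Suppose that condition~(1) holds, and let $X_j$ be the set of points~$x$ such that $V(x)$ contains the open ball of radius $1/j$ about~$x$. These sets cover~$X$. Every open ball of radius $1/j$ meets $X_j$ in a finite set, so $X_j$ is closed and discrete.

Conversely, let $X$ be the union of closed discrete sets $X_1,X_2,\ldots$, which we may take to be disjoint. For each~$j$, give the points of~$X_j$ pairwise disjoint neighbourhoods which miss $\bigcup_{i<j}X_i$. A point of~$X_j$ then lies in at most $j$ of the chosen neighbourhoods.
\end{proof}

Lin~\cite{Lin1} studied when the inclusion of a subspace induces an embedding of free paratopological groups, and answered the question for free abelian paratopological groups on Tychonoff spaces. We finish with an application of Lemma~\ref{threads} to the non-abelian case.

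\begin{theorem}
If $Y$ is an open or closed subspace of an arbitrary space~$X$, then the natural homomorphism $\FP(Y)\to\FP(X)$ is a topological embedding.
\end{theorem}

\begin{proof}
The homomorphism is continuous and injective. Let $c$ be a gauge on~$Y$, and let $O$ be one of the sets $Y$ and $X\setminus Y$ which is open. For $x,y\in Y$ and $g\in F_a(X)$, let $c'(g,x,y)$ be the maximum of $c([g'],x,y)$ over the subsequences $g'$ of~$g$ in which only points of~$Y$ occur. For all other $x$ and~$y$, let $c'(g,x,y)$ be $1$ if $x\in O$ and $y\notin O$, and $0$ otherwise. Then $c'$ is a gauge on~$X$.

Let $h\in W_{c'}\cap F_a(Y)$, and apply Lemma~\ref{threads} to the reduced word~$h$ and a factorisation of $c'$-cost less than~$1$. Every chain begins and ends in~$Y$, and no step passes from~$O$ to its complement. So every chain lies in~$Y$. Part~(2) of the lemma, with $S$ the set of all pairs, now gives a factorisation of~$h$ over~$Y$ of $c$-cost less than~$1$. Thus $W_{c'}\cap F_a(Y)\subseteq W_c$, and the result follows from Lemma~\ref{base}.
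\end{proof}

\end{document}
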